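\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue,breaklinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\newcommand{\field}{\mathbb F}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\calU}{\mathcal U}\newcommand{\calV}{\mathcal V}

\title{Reconstructing noncommutative algebraic branching programs\\
from one matrix evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm that recovers a
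noncommutative algebraic branching program (ABP) from an asymptotically
optimal number of fixed linear measurements. For $m$ variables and at most
$S$ vertices it uses
\[
(m-1)S(2S-1)+2S
\]
measurements. All of them are obtained from one evaluation at an explicit
tuple of integer matrices of order $4mS$. For $m=1$ the count is the $2S$
of the Berlekamp--Massey algorithm. For $m\ge2$, every deterministic
algorithm needs $\Omega(mS^2)$ linear measurements, even if it chooses them
adaptively. Lu's recent deterministic reconstruction uses $\Theta(m^5S^4)$
queries of order $\Theta(m^3S^2)$. Our results hold in characteristic zero.

The measurements determine a differential system built from the hidden
transition matrices, but only in an unknown basis of rational functions.
The main step recovers a constant basis. We apply differential operators
that separate regular vectors from vectors with a pole by more than the
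unknown change of basis can conceal. The constant vectors then become the
solutions of one linear system. The method extends to arbitrary weighted
automata with $O(mS^2)$ measurements. It also reconstructs commutative
polynomials with few linearly independent partial derivatives from a fixed
set of scalar evaluations.
\end{abstract}

\section{Introduction}
A sequence satisfying a linear recurrence of order $S$ has $2S$ parameters,
and its first $2S$ terms determine it by an efficient algorithm
\cite{Massey}. In $m\ge2$ noncommuting variables, the corresponding objects
are weighted automata and, in the acyclic case, algebraic branching programs
(ABPs). With $S$ states they have $\Theta(mS^2)$ parameters. No short fixed
list of coefficients determines them, since a small ABP can compute any
single word of length less than $S$.

Lu \cite{Lu} recently constructed a matrix tuple of polynomial order at
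which no nonzero small ABP vanishes; related constructions appear in
\cite{OpenAI,BLMSSS}. Applied to the difference of two ABPs, such a theorem
shows that one matrix value determines the polynomial. It does not say how
to compute the polynomial from that value. For reconstruction, Lu uses a
much larger family of queries. We show that one value suffices for
efficient decoding, that its order can be linear in $S$, and that the
decoder needs only a constant factor more data than the number of
parameters.

\subsection{The reconstruction point}
Throughout, $\field$ has characteristic zero. An ABP is a directed acyclic
graph with affine edge labels in $x_1,\ldots,x_m$. It computes the sum, over
paths from its source to its sink, of the ordered products of the labels.
A \emph{representation of dimension $s$} of a series $f=\sum_wf(w)w$
consists of a row $\alpha$, matrices $A_1,\ldots,A_m\in M_s(\field)$ and a
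column $\beta$ with
\[
f(w)=\alpha A_w\beta,\qquad A_{i_1\cdots i_k}=A_{i_1}\cdots A_{i_k}.
\]
It is \emph{minimal} if the rows $\alpha A_w$ span $\field^{1\times s}$ and
the columns $A_w\beta$ span $\field^{s\times1}$. A \emph{linear measurement}
of $f$ is a finite $\field$-linear combination of its coefficients.

For $i\ge1$, let $T_i$ be the strictly lower triangular integer matrix with
rows and columns indexed from $0$ and entries
\begin{equation}\label{eq:T}
(T_i)_{b,a}=i^{\,b-a}\,\frac{(b-1)!}{a!}\qquad(b>a).
\end{equation}

\begin{theorem}[Reconstruction from one evaluation]\label{thm:main}
Let $m,S\ge1$, and take the matrices \eqref{eq:T} of order $4mS$. Let $f$ be
computed by an ABP with at most $S$ vertices. From $f(T_1,\ldots,T_m)$, a
deterministic algorithm computes a minimal representation of $f$ and an ABP
for $f$ with at most $S+2$ vertices. It uses the matrix value only to obtain
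\[
(m-1)S(2S-1)+2S
\]
linear measurements of $f$, which depend on $(m,S)$ alone. The number of
field operations is polynomial in $m$ and $S$. Over $\Q$, the running time
is polynomial in the bit length of the input.
\end{theorem}

The theorem makes no genericity assumption on the ABP and, over $\Q$, needs
no advance bound on its coefficients. Acyclicity can be dropped at the cost
of constant factors. Evaluation of a series at strictly lower triangular
matrices is a finite sum.

\begin{theorem}[Arbitrary weighted automata]\label{thm:series}
Take the matrices \eqref{eq:T} of order $8(m+3)S$, and put
\[
X_i=(T_i-T_{m+1})(T_{m+2}-T_{m+3})\qquad(1\le i\le m).
\]
If a series $f$ has a representation of dimension at most $S$, then a
minimal representation can be computed from $f(X_1,\ldots,X_m)$ within the
time bounds of Theorem~\ref{thm:main}. The algorithm uses
$2(m+2)S(4S-1)+4S$ fixed linear measurements.
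\end{theorem}

\begin{proposition}[Measurement lower bound]\label{prop:lower}
Let $m,S\ge2$. A deterministic algorithm that distinguishes zero from every
nonzero polynomial with an ABP of at most $S$ vertices makes more than
$mS^2/64$ linear measurements on some input, even if it is adaptive.
\end{proposition}

Both measurement counts are therefore optimal up to an absolute constant.
A query of order $N$ returns $N^2$ measurements, so for a fixed alphabet
with $m\ge2$ the matrix order is optimal up to a constant as well.

\subsection{From fixed measurements to hidden states}
The usual reconstruction method chooses probes spanning the rows
$\alpha A_w$ and probes spanning the columns $A_w\beta$, and then measures
every pairing between them. A family of probes that spans for every ABP
also detects every nonzero ABP. By Proposition~\ref{prop:lower} it has
$\Omega(mS^2)$ members, so a table of two such families has
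$\Omega(m^2S^4)$ entries. We avoid measuring this table.

\paragraph{One column determines the table.}
Fix rational functions $\varphi_1,\ldots,\varphi_m$ with simple poles, and
let the hidden matrices define the operator
$\nabla v=v'+\sum_i\varphi_i\,vA_i$ on rows over $\field(z)$. We measure
the $2S$ rational functions $(\nabla^k\alpha)\beta$ with $k<2S$. Each has
$O(mS)$ coefficients. They form the first column of a table of pairings
between derivatives of $\alpha$ and dual derivatives of $\beta$. The product
rule supplies the other columns without further measurements.

\paragraph{The basis that the table forgets.}
Linear algebra on this table gives $\nabla$ in a basis made from the
derivatives of $\alpha$. That basis depends on $z$ in an unknown way. The
resulting matrix can have many extra poles, and the $A_i$ cannot be read
from it. We must first decide which coordinate vectors stand for constant
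rows. A row is constant exactly when it has no pole on the projective line.
Its known coordinates reveal its order at a point only up to a polynomially
bounded error.

\paragraph{Amplifying a pole.}
At an ordinary point, repeated application of $\nabla$ deepens a pole and
preserves regularity. At a singular point, a suitable polynomial in the
local Euler operator makes a regular vector vanish to high order and leaves
the order of a pole unchanged. This uses nilpotence of the residues. In both
cases the gap between the two outcomes can be made larger than the error.
Constancy thus becomes a list of linear conditions on the known coordinates.

\subsection{Further consequences}
A tensor in $(\field^n)^{\otimes d}$ with tensor-train ranks at most $r$
\cite{Oseledets} is the coefficient array of a layered ABP over $n$ letters
with at most $(d-1)r+2$ vertices. Theorem~\ref{thm:main} recovers every such
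tensor from $O(nd^2r^2)$ fixed linear measurements in deterministic
polynomial time. This includes tensors of rank at most $r$; the output is an
ABP for the tensor. The measurements are not of rank one.

When the transition matrices commute, scalar evaluations give the
measurements.

\begin{corollary}[Small partial derivative spaces]\label{cor:commutative}
For $m,S\ge1$ there is an explicit set of at most $4mS^3$ points of $\Q^m$
with the following property. Suppose that $g\in\field[y_1,\ldots,y_m]$ and
its partial derivatives of all orders span a space of dimension at most $S$.
From the values of $g$ on this set, a deterministic algorithm computes
commuting nilpotent matrices $A_i$ of order at most $S$, a row $\alpha$ and
a column $\beta$ such that
\[
g=\alpha\exp(y_1A_1)\cdots\exp(y_mA_m)\beta.
\]
The time bounds are those of Theorem~\ref{thm:main}.
\end{corollary}

This applies to every sum of $t$ powers of affine forms with exponents at
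most $d$, with $S=t(d+1)$. The output is a read-once program in every
variable order, and need not be a sum of powers. Proofs of
Theorem~\ref{thm:series}, Corollary~\ref{cor:commutative} and
Proposition~\ref{prop:lower} are in
Appendices~\ref{app:series}--\ref{app:lower}.

\subsection{Relation to previous work}
Weighted automata can be learned from coefficient and equivalence queries
\cite{BBBKV}. Forbes and Shpilka obtained deterministic learning of
noncommutative ABPs in quasipolynomial time \cite{FS13}, and deterministic
recovery of low-rank tensors from quasipolynomially many measurements
\cite{FS12}. The closest result is Lu's nonadaptive polynomial-time
reconstruction \cite[Corollary~1.3]{Lu}, which measures the full two-sided
table with $\Theta(m^5S^4)$ queries of order $\Theta(m^3S^2)$. Lu's
rectangular frame already gives $O(mS^2)$ measurements that determine $f$.
Our contribution is a polynomial-time decoder at this measurement count.

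Up to signs and a diagonal change of basis, the matrices \eqref{eq:T} are
the operators used by Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri
and Sinhababu \cite{BLMSSS}. They truncate at order $mS^2+S$ to test
homogeneous ABPs; see also \cite{OpenAI}. These operators produce Chen's
iterated integrals \cite{Chen}. Our Lemma~\ref{lem:rigidity} is a classical
degree argument for differential systems, and its proof follows the
exterior-vector form in \cite[Lemma~2.2]{Lu}. The compensating letter in
Appendix~\ref{app:series} is adapted from the same paper. For other recent
work on reconstructing sums of powers, see \cite{KST}.

Tables of mixed derivatives occur in the realization theory of time-varying
linear systems \cite{Silverman}. The constant vectors that we recover are
the global sections of Deligne's canonical extension, which is singled out
by its nilpotent residues \cite{Deligne}. We compute them directly from the
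table and do not use either theory in the proofs.

Sections~\ref{sec:measurements}--\ref{sec:costs} prove
Theorem~\ref{thm:main}.

\section{Fixed measurements for every unipotent representation}
\label{sec:measurements}
Fix $\nu\ge1$ and put
\[
a_j=\frac1j,\qquad
\omega_j=\frac{j}{1-jz}=-\frac1{z-a_j}\quad(1\le j\le\nu),\qquad
Q=\prod_{j=1}^{\nu}(1-jz).
\]
To each letter $i$ assign an integer linear combination $\varphi_i$ of the
$\omega_j$, with the $\varphi_i$ linearly independent. For a representation
$(\alpha,A,\beta)$ define the residues $R_j$ and $R_\infty$ by
\[
\Omega=\sum_i\varphi_iA_i=\sum_{j=1}^{\nu}\frac{R_j}{z-a_j},\qquad
R_\infty=-\sum_{j=1}^{\nu}R_j.
\]
Call the representation \emph{unipotent} if $R_1,\ldots,R_\nu,R_\infty$ are
all nilpotent. On rows $v$ and columns $u$ over $\field(z)$, set
\[
\nabla v=v'+v\Omega,\qquad \nabla_*u=u'-\Omega u.
\]
These operators satisfy
\begin{equation}\label{eq:product}
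(vu)'=(\nabla v)u+v(\nabla_*u).
\end{equation}
Our data are the rational functions
\begin{equation}\label{eq:q}
q_k=(\nabla^k\alpha)\beta\qquad(k\ge0).
\end{equation}

\begin{theorem}[Differential decoding]\label{thm:decoder}
Suppose that $f$ has a unipotent representation of dimension at most $S$.
The functions $q_0,\ldots,q_{2S-1}$ are specified by
$(\nu-1)S(2S-1)+2S$ fixed linear measurements of $f$. From them a
deterministic algorithm computes a minimal representation of $f$ with a
number of field operations polynomial in $\nu$ and $S$. Over $\Q$ it runs in
time polynomial in the bit length of these measurements and of the
$\varphi_i$.
\end{theorem}

Any representation can be made minimal by restricting to the span of the
rows $\alpha A_w$ and then factoring out the rows that annihilate every
$A_w\beta$ \cite[Chapter~2]{BR}. Each residue is a linear combination of the
$A_i$, so it remains nilpotent on this subquotient. Until the end of
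Section~\ref{sec:constants} we therefore fix a minimal unipotent
representation of $f$, of dimension $s\le S$. The algorithm does not know it.

\subsection{Counting the measurements}
Induction on $k$ gives $\nabla^k\alpha=\sum_{|w|\le k}d_{k,w}\,\alpha A_w$,
where the $d_{k,w}\in\Q(z)$ depend only on the $\varphi_i$. Hence
$q_k=\sum_wd_{k,w}f(w)$ depends linearly on $f$ and not on its
representation.

For any constant row $v$, the rows $y_k=Q^k\nabla^kv$ satisfy
\[
y_{k+1}=Qy_k'-kQ'y_k+y_k(Q\Omega).
\]
The matrix $Q\Omega$ is polynomial of degree at most $\nu-1$. Thus $y_k$ is
polynomial of degree at most $(\nu-1)k$. The same calculation applies to
$Q^k\nabla_*^k\beta$ and to each $Q^kd_{k,w}$. We take as measurements the
coefficients of the polynomials $Q^kq_k$ for $k<2S$. Their number is
\[
\sum_{k=0}^{2S-1}\bigl((\nu-1)k+1\bigr)=(\nu-1)S(2S-1)+2S.
\]

\subsection{Derivatives give two bases}
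\begin{lemma}[Rigidity for nilpotent residues]\label{lem:rigidity}
Every $\nabla$-stable subspace $W\subseteq\field(z)^{1\times s}$ has the
form $W_0\otimes\field(z)$, where $W_0\subseteq\field^{1\times s}$ is
invariant under all $A_i$.
\end{lemma}
\begin{proof}
We may assume $e=\dim W>0$. For a matrix $R$, let $R^{[e]}$ be its action on
the $e$th exterior power by the product rule. If $R$ is nilpotent, so is
$R^{[e]}$. The operator induced by $\nabla$ is
$y\mapsto y'+\sum_jyR_j^{[e]}/(z-a_j)$.

Choose a generator $y$ of $\bigwedge^eW$ with coprime polynomial
coordinates. Stability gives $\nabla y=cy$ for some $c\in\field(z)$. Since
$Q\nabla y$ is polynomial and the coordinates of $y$ are coprime, $Qc$ is
polynomial. Multiply the equation by $z-a_j$ and evaluate at $a_j$. As
$y(a_j)\ne0$, the residue of $c$ at $a_j$ is an eigenvalue of $R_j^{[e]}$,
and so is zero. Therefore $c$ is polynomial.

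Let $\ell=\deg y$ and let $y_\ell$ be the leading coefficient. At infinity,
\[
\nabla y=y_\ell\bigl(\ell I-R_\infty^{[e]}\bigr)z^{\ell-1}+O(z^{\ell-2}).
\]
Comparison of degrees gives $c=0$. The matrix in parentheses is invertible
for $\ell>0$, so $\ell=0$. Consequently $W=\{v:v\wedge y=0\}$ is defined by
constant equations, and $W=W_0\otimes\field(z)$. For $v\in W_0$ we have
$\sum_i\varphi_ivA_i=\nabla v\in W$. Linear independence of the $\varphi_i$
over $\field$ gives $vA_i\in W_0$.
\end{proof}

\begin{lemma}[Cyclic bases]\label{lem:bases}
The rows $\nabla^a\alpha$ with $0\le a<s$ form a basis over $\field(z)$, and
so do the columns $\nabla_*^b\beta$ with $0\le b<s$.
\end{lemma}
\begin{proof}
Let $t$ be the first index for which $\nabla^t\alpha$ lies in the span of
its predecessors. Their span is $\nabla$-stable and has dimension $t$. By
Lemma~\ref{lem:rigidity} it contains every $\alpha A_w$, so minimality gives
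$t=s$. For the columns, apply the same argument to the row
$\beta^{\mathsf T}$ and the matrices $-A_i^{\mathsf T}$.
\end{proof}

\subsection{The system in known coordinates}
Put $H_{a,b}=(\nabla^a\alpha)(\nabla_*^b\beta)$. By \eqref{eq:product},
\begin{equation}\label{eq:table}
H_{a,0}=q_a,\qquad H_{a,b+1}=H_{a,b}'-H_{a+1,b}.
\end{equation}
The algorithm can therefore compute $H_{a,b}$ for $a+b<2S$. By
Lemma~\ref{lem:bases}, the matrix $(H_{a,b})_{0\le a,b<S}$ has rank $s$.
This determines $s$. If $s=0$, the algorithm returns zero; assume $s\ge1$.

Let $B$ have rows $Q^a\nabla^a\alpha$ and let $C$ have columns
$Q^b\nabla_*^b\beta$, for $0\le a,b<s$. These polynomial matrices are
nonsingular but unknown. The products $G=BC$ and $G^+=(\nabla B)C$, with
$\nabla$ applied to each row, are known:
\[
G_{a,b}=Q^{a+b}H_{a,b},\qquad
G^+_{a,b}=Q^b\bigl((Q^a)'H_{a,b}+Q^aH_{a+1,b}\bigr).
\]
Define
\[
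\Delta=\det G,\qquad \Gamma=G^+G^{-1}=(\nabla B)B^{-1},\qquad
Dc=c'+c\Gamma.
\]
Then $D$ is a known operator, and for every row $c$,
\begin{equation}\label{eq:coordinates}
\nabla(cB)=(Dc)B.
\end{equation}

\section{From the differential system to the transition matrices}
\label{sec:constants}
We now compute the $s$-dimensional $\field$-space
\[
\calV=\{c\in\field(z)^{1\times s}:cB\text{ is constant}\}.
\]

\subsection{Bounding the unknown change of basis}
Put $\delta=(\nu-1)s(s-1)/2$. Row $a$ of $B$ and column $a$ of $C$ have
degree at most $(\nu-1)a$, so every minor of either matrix has degree at
most $\delta$. It follows that $\det B$ divides $\Delta$, that
$\deg\Delta\le2\delta$, and that $\Delta B^{-1}=(\det C)\adj B$ is
polynomial of degree at most $2\delta$. Since the rows of $B^{-1}$ span
$\calV$, this space lies in the known space
\[
\calU=\{u/\Delta:u\in\field[z]^{1\times s},\ \deg u\le2\delta\},
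\]
which has dimension $s(2\delta+1)$ over $\field$.

For $p\in\overline{\field}\cup\{\infty\}$, let $\ord_p$ of a row be the
least order of vanishing of its entries at $p$. Poles have negative order,
and $\ord_p0=+\infty$. At a finite point,
\begin{equation}\label{eq:finite}
\ord_pc\le\ord_p(cB)\le\ord_pc+\ord_p\det B.
\end{equation}
At infinity, all entries of $B$ and $B^{-1}$ have order at least $-\delta$.
Thus at every point and for every $c\ne0$,
\begin{equation}\label{eq:error}
|\ord_p(cB)-\ord_pc|\le\delta.
\end{equation}

\subsection{Separating regular vectors from poles}
Call $a_1,\ldots,a_\nu,\infty$ the \emph{singular} points and all other
points \emph{ordinary}. Put $\ell_p=z-p$ at a finite singular point, and
$\ell_\infty=-z$. For a singular point $p$ define
\[
\Pi_p(\nabla)=\prod_{r=0}^{2\delta}(\ell_p\nabla-r)^s,
\]
and define $\Pi_p(D)$ in the same way. By \eqref{eq:coordinates},
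$\Pi_p(\nabla)(cB)=(\Pi_p(D)c)B$.

\begin{lemma}[Pole amplification]\label{lem:amplify}
Let $v\in\field(z)^{1\times s}$ and $e=\ord_pv$.
\begin{enumerate}
\item Let $p$ be ordinary. If $e\ge0$, then $\ord_p\nabla^{2\delta}v\ge0$.
If $e<0$, then $\ord_p\nabla^{2\delta}v=e-2\delta$.
\item Let $p$ be singular. If $e\ge0$, then
$\ord_p\Pi_p(\nabla)v\ge2\delta+1$. If $e<0$, then
$\ord_p\Pi_p(\nabla)v=e$.
\end{enumerate}
\end{lemma}
\begin{proof}
At an ordinary point $\Omega$ is regular, so $\nabla$ preserves regularity.
If $e<0$, then $v'$ has order exactly $e-1$ in characteristic zero, while
$v\Omega$ has order at least $e$. Each application of $\nabla$ therefore
lowers a negative order by one.

At a singular point use the local parameter $t=z-p$, or $t=1/z$ at infinity.
Let $R$ be the residue at $p$. Then
\[
\ell_p\nabla v=t\frac{dv}{dt}+v\bigl(R+O(t)\bigr).
\]
If $v=v_kt^k+O(t^{k+1})$, it follows that
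\[
(\ell_p\nabla-r)v=v_k\bigl((k-r)I+R\bigr)t^k+O(t^{k+1}).
\]
Since $R^s=0$, the operator $(\ell_p\nabla-r)^s$ takes rows of order at least
$r$ to rows of order at least $r+1$. The factors of $\Pi_p(\nabla)$ commute.
Applying them for $r=0,1,\ldots,2\delta$ proves the claim for $e\ge0$. If
$e<0$, every matrix $(e-r)I+R$ with $r\ge0$ is invertible, so no factor
changes the order.
\end{proof}

\begin{proposition}[Linear equations for the constant rows]
\label{prop:constants}
A row $c\in\calU$ belongs to $\calV$ if and only if
\begin{enumerate}
\item[(A)] $\Delta\cdot D^{2\delta}c$ has no pole at an ordinary point, and
\item[(B)] $\ord_p\Pi_p(D)c\ge\delta$ at each singular point $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $v=cB$, and first let $p$ be ordinary. If $v$ is regular at $p$, then
Lemma~\ref{lem:amplify} and \eqref{eq:finite} give
\[
\ord_pD^{2\delta}c\ge-\ord_p\det B\ge-\ord_p\Delta.
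\]
If $v$ has a pole at $p$, they give
\[
\ord_pD^{2\delta}c\le\ord_p\nabla^{2\delta}v\le-2\delta-1<-\ord_p\Delta.
\]
Hence (A) holds exactly when $v$ is regular at all ordinary points.

Now let $p$ be singular. By Lemma~\ref{lem:amplify} and \eqref{eq:error},
the order of $\Pi_p(D)c$ is at least $\delta+1$ if $v$ is regular at $p$,
and at most $\delta-1$ otherwise. Hence (B) holds exactly when $v$ is
regular at all singular points. A rational function with no pole on the
projective line is constant.
\end{proof}

Conditions (A) and (B) are $\field$-linear in $c$ and involve only known
quantities. Solving them on $\calU$ gives a basis of $\calV$.

\subsection{Reading off the representation}
Let the rows of $P$ be the computed basis. Then $g=PB$ is an invertible
constant matrix, and \eqref{eq:coordinates} gives
\[
(DP)P^{-1}=(\nabla g)g^{-1}=\sum_i\varphi_i\,gA_ig^{-1}.
\]
The left side is known. Since the $\varphi_i$ are linearly independent, it
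determines the matrices $\widetilde A_i=gA_ig^{-1}$. Let
$e_0=(1,0,\ldots,0)$. The first row of $B$ is $\alpha$ and the first column
of $C$ is $\beta$, so
\[
\widetilde\alpha=e_0P^{-1}=\alpha g^{-1},\qquad
\widetilde\beta=PGe_0^{\mathsf T}=g\beta.
\]
Thus $(\widetilde\alpha,\widetilde A,\widetilde\beta)$ is a minimal
representation of $f$. This proves Theorem~\ref{thm:decoder} apart from the
time bounds, which are checked in Section~\ref{sec:costs}.

\section{From one matrix value to the measurements}\label{sec:query}
Let $J$ be integration with zero constant term on $\field[[z]]$. Identify a
power series with the operator that multiplies by it. In the basis
$b_n=z^n/n!$ we have
\begin{equation}\label{eq:basis}
Jb_n=b_{n+1},\qquad z^jb_n=\frac{(n+j)!}{n!}\,b_{n+j}.
\end{equation}
Since $\omega_i=\sum_{j\ge0}i^{j+1}z^j$, the matrix of $J\omega_i$ is the
matrix $T_i$ of \eqref{eq:T}. Put $Y_i=J\varphi_i$. These operators are
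strictly lower triangular, so evaluation of a series commutes with
truncation to a leading principal block.

\begin{lemma}[Expansion of the evaluated series]\label{lem:query}
For every series $f$ with a representation,
\begin{equation}\label{eq:expansion}
f(Y)J=\sum_{k\ge0}J^{k+1}q_k.
\end{equation}
The leading block of $f(Y)$ of order $4\nu S$ determines
$q_0,\ldots,q_{2S-1}$ by a fixed linear map computable in polynomial time.
\end{lemma}
\begin{proof}
For a row $v$ over $\field[[z]]$, define the operator
$L(v)=\sum_w(vA_w\beta)Y_wJ$. The sum converges coefficientwise because
$Y_w$ raises order by at least $|w|$. Write $\partial=d/dz$. Using
$\partial J=I$ and $\partial Y_i=\varphi_i$, the product rule gives
\[
\partial L(v)=v\beta+L(v')+L(v\Omega)=v\beta+L(\nabla v).
\]
Every series in the image of $L(v)$ has zero constant term. Hence
$L(v)=J(v\beta)+JL(\nabla v)$. Iterating from $v=\alpha$ proves
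\eqref{eq:expansion}.

Write $q_k=\sum_jq_{k,j}z^j$ and apply \eqref{eq:expansion} to $b_n$. By
\eqref{eq:basis}, for $n,r\ge0$,
\begin{equation}\label{eq:entries}
f(Y)_{n+r+1,\,n+1}=\sum_{j=0}^{r}q_{r-j,j}\,(n+1)(n+2)\cdots(n+j).
\end{equation}
For fixed $r$, the products on the right form a basis of the polynomials in
$n$ of degree at most $r$. Interpolation at $n=0,\ldots,r$ therefore gives
all $q_{k,j}$ with $k+j=r$. The polynomial $Q^kq_k$ has degree at most
$(\nu-1)k$, so it is determined by the $q_{k,j}$ with $j\le(\nu-1)k$. For
$k<2S$ this requires $r\le\nu(2S-1)$. The largest matrix index used is
$2\nu(2S-1)+1<4\nu S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order the vertices of the ABP topologically, and write its matrix of edge
labels as $L_0+\sum_ix_iL_i$. Each $L_i$ is strictly upper triangular. As in
\cite[Section~3.2]{Lu}, summing the constant paths between successive
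letters gives the representation
\[
A_i=(I-L_0)^{-1}L_i,\qquad \alpha=e_{\rm source},\qquad
\beta=(I-L_0)^{-1}e_{\rm sink}^{\mathsf T}.
\]
Take $\nu=m$ and $\varphi_i=\omega_i$, so that $Y_i=T_i$. All linear
combinations of the $A_i$ are strictly upper triangular, so this
representation is unipotent. Lemma~\ref{lem:query} supplies the
measurements, and Theorem~\ref{thm:decoder} gives a minimal representation
of dimension $s\le S$.

This representation is similar to a subquotient of the triangular one.
Hence $\widetilde A_w=0$ whenever $|w|\ge S$. Let $V_j$ be the span of the
rows of all $\widetilde A_w$ with $|w|=j$. Then
$V_0\supseteq V_1\supseteq\cdots\supseteq V_S=0$ and
$V_{j+1}=\sum_iV_j\widetilde A_i$. A basis adapted to this chain makes every
$\widetilde A_i$ strictly upper triangular. Use the entries of
$\sum_ix_i\widetilde A_i$ in this basis as labels on $s$ vertices. Add a
source and a sink, with the transformed entries of $\widetilde\alpha$ and
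$\widetilde\beta$ on their edges. The result computes $f$ and has $s+2$
vertices.
\end{proof}

\section{Decoding costs}\label{sec:costs}
The entries $Q^{a+b}H_{a,b}$ are polynomials of degree at most $2\nu S$, and
the recurrence \eqref{eq:table} has fewer than $2S$ stages. Ranks,
determinants and adjugates of polynomial matrices are computed by evaluation
at integers and interpolation. This gives $s$, $\Delta$ and $\Gamma$ with
polynomially many field operations, and in polynomial bit time over $\Q$.

Put $E=Q\Delta$. The matrix $E\Gamma=(Q\nabla B)(\Delta B^{-1})$ is
polynomial of degree at most $\nu+3\delta$. Every element of $\calU$ has the
form $N/E$ with $N$ a polynomial row, and
\begin{equation}\label{eq:step}
D\Bigl(\frac{N}{E^k}\Bigr)=\frac{EN'-kE'N+N(E\Gamma)}{E^{k+1}}.
\end{equation}
Each test in Proposition~\ref{prop:constants} uses at most $s(2\delta+1)$
such steps, together with multiplications by $\ell_p$ and by small integers.
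Each step increases the numerator degree by $O(\nu+\delta)$. Over $\Q$,
choose one common denominator for the coefficients of $E$, $E\Gamma$ and the
$\ell_p$. Each step then adds only polynomially many bits. We perform these
computations on the monomial basis of $\calU$.

Let $\Delta_0$ be $\Delta$ with all factors $1-jz$, $1\le j\le\nu$, removed.
If $D^{2\delta}c=N/E^{2\delta+1}$, condition (A) says that
$\Delta_0^{2\delta}$ divides $N$. It is imposed by setting a polynomial
remainder to zero, so no roots of $\Delta$ are needed. Condition (B) sets
polynomially many Laurent coefficients to zero, at rational points and at
infinity. The resulting linear system has polynomial size and, over $\Q$,
polynomial bit length.

The final formulas for $\widetilde\alpha$, $\widetilde A_i$ and
$\widetilde\beta$ use one more inversion of a matrix of rational functions.
For the chain $V_j$, choose spanning rows that are actual rows of products
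of at most $S$ of the $\widetilde A_i$. Their bit lengths are polynomial.
The entries of the query matrices have $O(mS\log(2mS))$ bits. This completes
the proofs of Theorems~\ref{thm:decoder} and~\ref{thm:main}.

\section{Scope and limitations}
The results determine the measurement complexity of deterministic
polynomial-time ABP reconstruction up to a constant factor. They fall short
of the two larger questions left by \cite{Lu}: we obtain no polynomial-size
hitting set for general noncommutative circuits, and none for general
read-once oblivious ABPs with a scalar oracle.

Decoding uses exact arithmetic, and we claim no numerical stability. The
running time has not been optimized. For a growing alphabet, a factor of
order $\sqrt m$ remains between our matrix order and the lower bound
$S\sqrt m/8$ from Proposition~\ref{prop:lower}. The measurement count has no
such gap. The algorithm has not been implemented.

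\appendix
\section{Automata with cycles}\label{app:series}
\begin{proof}[Proof of Theorem~\ref{thm:series}]
Introduce letters $y_0,\ldots,y_m$ and put
$\widehat f=f(y_1y_0,\ldots,y_my_0)$. If $(\alpha,A,\beta)$ represents $f$,
then $\widehat f$ has the representation
\[
\widehat\alpha=(\alpha,0),\qquad
\widehat A_i=\begin{pmatrix}0&A_i\\0&0\end{pmatrix}\ (i\ge1),\qquad
\widehat A_0=\begin{pmatrix}0&0\\I&0\end{pmatrix},\qquad
\widehat\beta=\begin{pmatrix}\beta\\0\end{pmatrix}
\]
of dimension at most $2S$. Take $\nu=m+3$ and the linearly independent forms
\[
\varphi_i=\omega_i-\omega_{m+1}\quad(1\le i\le m),\qquad
\varphi_0=\omega_{m+2}-\omega_{m+3}.
\]
The finite residues are $-\widehat A_1,\ldots,-\widehat A_m$,
$\sum_{i\ge1}\widehat A_i$, $-\widehat A_0$ and $\widehat A_0$. Each has
square zero, and their sum is zero. The representation is therefore
unipotent.

Since $Y_iY_0=X_i$, we have $\widehat f(Y)=f(X)$. Apply
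Lemma~\ref{lem:query} and Theorem~\ref{thm:decoder} with dimension bound
$2S$. This gives the stated order and measurement count, and returns a
representation $(\widetilde\alpha,\widetilde A,\widetilde\beta)$ of
$\widehat f$. The matrices $\widetilde A_i\widetilde A_0$, with the same
boundary vectors, represent $f$. The restriction and quotient described in
Section~\ref{sec:measurements} make it minimal in polynomial time.
\end{proof}

\begin{remark}[The unencoded point can fail]
Take $m=\nu=3$ and $\varphi_i=\omega_i$. For $I\subseteq\{1,2,3\}$ put
$F_I=(1+\sum_{i\in I}x_i)^{-1}$ and $h_I=\prod_{i\in I}(z-a_i)$. For $F_I$
we have $\Omega=h_I'/h_I$, and hence $q_k=h_I^{(k)}/h_I$. For the series
$N_{ij}=F_{\{i,j\}}-F_{\{i\}}-F_{\{j\}}+1$, the only nonzero $q_k$ is
$q_2=2/((z-a_i)(z-a_j))$. Therefore all $q_k$ vanish for
\[
(a_1-a_2)N_{12}+(a_2-a_3)N_{23}+(a_3-a_1)N_{31}.
\]
This series has a representation of dimension seven, and its coefficient of
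$x_1x_2$ is $a_1-a_2\ne0$. Thus Theorem~\ref{thm:decoder} is false without a
hypothesis on the residues.
\end{remark}

\section{Commutative polynomials from scalar evaluations}
\label{app:commutative}
\begin{proof}[Proof of Corollary~\ref{cor:commutative}]
Let $V$ be the span of $g$ and its partial derivatives. If $g\ne0$, then $V$
contains a polynomial of each degree from $0$ to $\deg g$, so $\deg g<S$.
Regard $V$ as a space of rows. Let $\alpha$ be $g$, let $A_i$ be
differentiation in $y_i$, and let $\beta$ be evaluation at zero. The $A_i$
commute and are nilpotent, so this representation is unipotent for $\nu=m$
and $\varphi_i=\omega_i$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
g(y)=\alpha\exp\Bigl(\sum_iy_iA_i\Bigr)\beta.
\end{equation}

Put $\lambda_i(z,u)=\sum_{j\ge1}(u\,\omega_i(z))^j/j$. From
$\omega_i'=\omega_i^2$ we get
$\partial_u\lambda_i=\partial_z\lambda_i+\omega_i$. As the $A_i$ commute,
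the row $W=\alpha\exp(\sum_i\lambda_iA_i)$ satisfies $\partial_uW=\nabla W$
and $W|_{u=0}=\alpha$. Multiplying by $\beta$ gives
\[
g(\lambda_1,\ldots,\lambda_m)=\sum_{k\ge0}q_k(z)\frac{u^k}{k!}.
\]
Truncate each $\lambda_i$ after $u^{2S-1}$. This preserves the coefficients
with $k<2S$ and makes the left side a polynomial in $u$ of degree less than
$2S^2$. Evaluate $g$ at the truncated points for
\[
z\in\{-1,\ldots,-2mS\},\qquad u\in\{0,\ldots,2S^2-1\}.
\]
Interpolation in $u$ gives $q_k(z)$ at these values of $z$ for all $k<2S$.
Since $\deg(Q^kq_k)<2mS$, interpolation in $z$ gives the $q_k$ themselves.

Theorem~\ref{thm:decoder} now returns a representation similar to a
subquotient of $(\alpha,A,\beta)$. Its matrices commute and are nilpotent.
It has the same coefficients $\alpha A_w\beta$, so it also satisfies
\eqref{eq:taylor}.
\end{proof}

\section{The measurement lower bound}\label{app:lower}
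\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $r=2^\ell$ be the largest power of two with $4r-2\le S$. Then $r>S/8$.
Consider the space spanned by the words $ux_iv$, where $1\le i\le m$ and
$u,v\in\{x_1,x_2\}^\ell$. Its dimension is $mr^2>mS^2/64$.

Every element of this space has an ABP with $4r-2$ vertices. A binary tree
directed away from the source reads $u$, and a binary tree directed toward
the sink reads $v$. Edges between their leaves carry arbitrary linear forms.

Run the algorithm on zero. If it makes fewer than $mr^2$ measurements, some
nonzero element of the space is annihilated by all of them. On that element
the algorithm makes the same queries and receives the same answers.
\end{proof}

\section*{AI methodology}
An AI system developed the results and wrote this paper. The proofs have not
been formally verified.

\end{document}
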